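\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Faber's theorem and the size of the equilibrium measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in terms of the equilibrium measure, how large a compact set $K\subset\mathbb R$ can be if it admits Lagrange interpolation with bounded Lebesgue constants. Suppose that intervals of length $r$ have equilibrium measure $O(r^{\kappa/\log\log(1/r)})$. If this holds for all $\kappa$, then the Lebesgue constants are unbounded for every array of nodes. On the other hand, it holds for all $\kappa<\log2$ on a set with an interpolating Faber basis, and for such sets the value $\log 2$ is exact. A regular non-polar Cantor set with an interpolating Faber basis is also constructed.
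\end{abstract}

\maketitle

\section{Introduction}

By Faber's theorem \cite{Faber}, the Lebesgue constants of Lagrange interpolation on an interval are unbounded for every array of nodes. For small sets the situation is different. Following \cite{BDP}, we write $K\in BLC$ if some array of nodes has bounded Lebesgue constants on the infinite compact set $K\subset\mathbb R$. Here the nodes are always taken from $K$. If, in addition, they are nested, then the Newton polynomials form a Schauder basis in $C(K)$, called an {\it interpolating Faber basis}. Rapidly convergent sequences give sets of this kind (see e.g. \cite{Ob,OS}). In the opposite direction, the divergence theorem of Erd\H{o}s and V\'ertesi \cite{EV} implies that sets from $BLC$ have zero Lebesgue measure.

This leaves the problem of where, between countable sets and sets of positive measure, Faber's theorem begins to hold. Mergelyan \cite{Mer} asserted that it fails on certain thin Cantor sets. The assertion was disproved by Goncharov and Paksoy \cite{GP}, who found unbounded Lebesgue constants for three families of Cantor sets. Their paper is the closest to ours. We know of no non-polar set from $BLC$ in the literature, and of no restriction on the equilibrium measure $\mu_K$ of such a set.

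Here we locate the threshold. Let $h_\kappa(r)=r^{\kappa/\log\log(1/r)}$ for $\kappa>0$, and consider the condition
\begin{equation}\label{C}
\mu_K\bigl((x-r,x+r)\bigr)\le C_\kappa\,h_\kappa(r),\qquad 0<r<e^{-e},
\end{equation}
where $C_\kappa$ does not depend on $x$. Unless stated otherwise, $x$ runs over $\mathbb R$. For each $\kappa$ this is weaker than any H\"older condition.

Our starting point is the method of Alpan and Goncharov \cite{AG} for orthogonal polynomials on the weakly equilibrium Cantor sets $K(\gamma)$ of \cite{Gon}. There the extremal polynomials of degree $2^s$ are compositions of quadratic maps, their zeros split into fibers of these maps, and other degrees are reached by products that follow the binary expansion of the degree. We apply this scheme to nodal polynomials. The new ingredient is one additional point in each gap, which destroys the symmetry between the two points of a fiber.

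In Section 2 we obtain in this way a set with an interpolating Faber basis that satisfies \eqref{C} for all $\kappa<\log2$. In Section 3 an approximate form of the product structure gives a regular non-polar Cantor set with Lebesgue constants close to $1$. In Sections 4 and 5 we prove Faber's theorem, for arbitrary arrays, on all sets that satisfy \eqref{C} for every $\kappa$, even locally. This includes all uniformly perfect sets. Thus $(h_\kappa)$ is the correct scale for the problem. In Section 6 we show that for nested nodes the critical value of $\kappa$ is exactly $\log2$. The corresponding value for general arrays is not found here; we discuss it in the last section.

For potential theory we refer to \cite{Ran}. An array consists of sets $X_n\subset K$ with $\#X_n=n$. We write $\omega_n(x)=\prod_{\xi\in X_n}(x-\xi)$, $l_{\xi,n}$ for the fundamental polynomials, $\lambda_n=\sum_\xi|l_{\xi,n}|$ and $\Lambda_n=\|\lambda_n\|$, where $\|\cdot\|$ is the supremum norm on $K$. The array is {\it nested} if $X_n=\{x_0,\dots,x_{n-1}\}$ for one sequence $(x_j)$, and then $l_{j,n}:=l_{x_j,n}$. Finally, $I(x,r)=(x-r,x+r)$, and $C$ denotes constants that may change from line to line.

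\section{Interpolating Faber bases}

Given $0<\gamma_k\le1/64$, let
$$f_k(x)=1+\frac{x^2-1}{2\gamma_k},\qquad F_0(x)=x,\qquad F_s=f_s\circ\dots\circ f_1 .$$
The set $E_s=F_s^{-1}([-1,1])$ consists of $2^s$ intervals, and $K(\gamma)=\bigcap E_s$ is the set of \cite{Gon,AG}, transferred from $[0,1]$ to $[-1,1]$. It is non-polar if $\sum2^{-k}\log(1/\gamma_k)<\infty$ (\cite{Gon}, Corollary 1). In this case each component of $E_s$ has equilibrium measure $2^{-s}$ (\cite{AG0}, Corollary 3.2).

Let $a_k=\sqrt{1-32\gamma_k}$, so that $f_k(a_k)=-15$. We define sequences $(x_j^{(k)})_{j\ge0}$, for all $k\in\mathbb N$ at once, by
$$x_0^{(k)}=a_k,\qquad x_{2j+1}^{(k)}<0<x_{2j+2}^{(k)},\qquad f_k\bigl(x_{2j+1}^{(k)}\bigr)=f_k\bigl(x_{2j+2}^{(k)}\bigr)=x_j^{(k+1)}.$$
Let $K_k$ be the closure of the $k$-th sequence. Then $K_k=\{a_k\}\cup f_k^{-1}(K_{k+1})$. The first sequence lists the sets $F_s^{-1}(a_{s+1})$, $s\ge0$, without repetitions. Hence $K_1$ consists of $K(\gamma)$ and one point in each of its gaps.

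For nested nodes in a compact set $K\subset[-1,1]$ we put
$$w_n=\sum_{j<n}|\omega_n'(x_j)|^{-1},\qquad p_n=\|\omega_n\|\,w_n,\qquad L_n=\Lambda_n+p_n.$$
Then $L_1\le3$ and, for $x\in K$,
\begin{equation}\label{three}
\sum_{j<n}|l_{j,n}(x)|\,|x-x_j|\le p_n,\qquad \frac1{|\omega_n(-15)|}\le\frac{w_n}{14}.
\end{equation}
The second inequality comes from the partial fraction expansion of $1/\omega_n$. Since $\omega_n/\omega_n(x_n)=l_{n,n+1}$ and $|\omega_n(x_n)|\,w_{n+1}=1+\lambda_n(x_n)$, we also have
\begin{equation}\label{next}
\|\omega_n\|\,w_{n+1}\le(1+\Lambda_n)\Lambda_{n+1}.
\end{equation}

In the next lemma we fix $k$ and omit it from the notation. The objects related to $K_{k+1}$ carry a tilde.

\begin{lemma}\label{step}
Let $n\ge2$ and $\tilde L_j\le4$ for $1\le j<n$. Then $L_n\le\max_{j<n}\tilde L_j+C_0\gamma$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\xi_j=x_{2j+2}$, so $f(\pm\xi_j)=\tilde x_j$. All points of $K$ have modulus $1+O(\gamma)$, and points of opposite signs are at distance at least $1$. This gives $L_2=1+O(\gamma)$. Let $n=2m+1$ or $n=2m+2$ with $m\ge1$. We have
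\begin{align*}
\omega_{2m+1}(x)&=(x-a)\,(2\gamma)^m\,\tilde\omega_m(f(x)),\\
\omega_{2m+2}(x)&=(x+\xi_m)\,\omega_{2m+1}(x)=\frac{x-a}{x-\xi_m}\,(2\gamma)^{m+1}\,\tilde\omega_{m+1}(f(x)).
\end{align*}

We first estimate $p_n$. Since $2\xi_j|\xi_j\mp a|\ge\xi_j^2-a^2\ge28\gamma$, we get
$$|\omega_{2m+1}'(\pm\xi_j)|\ge14\,(2\gamma)^m|\tilde\omega_m'(\tilde x_j)|,\qquad j<m.$$
By \eqref{three}, $|\omega_{2m+1}'(a)|\ge14(2\gamma)^m/\tilde w_m$. Also $\|\omega_{2m+1}\|\le2(2\gamma)^m\|\tilde\omega_m\|$. Therefore
\begin{equation}\label{podd}
p_{2m+1}\le\tfrac37\,\tilde p_m .
\end{equation}
Next, $|(x-a)(x+\xi_m)|\le C\gamma$ on $K$, so $\|\omega_{2m+2}\|\le C\gamma(2\gamma)^m\|\tilde\omega_m\|$. For the nodes $\xi\ne a$ we have $|\xi-\xi_m|\le C|\xi-a|$, and $\xi_m-a\le C\gamma$. Hence the last expression for $\omega_{2m+2}$ and \eqref{three} give $w_{2m+2}\le C(2\gamma)^{-m}\tilde w_{m+1}$. By \eqref{next},
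\begin{equation}\label{peven}
p_{2m+2}\le C\gamma .
\end{equation}

Now let $x\in K\setminus\{a\}$ and $t=f(x)\in\tilde K$. By \eqref{three}, the nodes whose sign is opposite to that of $x$ contribute at most $p_n$ to $\lambda_n(x)$.

Suppose $x>0$. The positive nodes are $a,\xi_0,\dots,\xi_{m-1}$. For $n=2m+1$ their fundamental polynomials are
$$\frac{\tilde\omega_m(t)}{\tilde\omega_m(-15)}\qquad\mbox{and}\qquad\tilde l_{j,m}(t)\,\frac{x+\xi_j}{2\xi_j}\,\frac{x-a}{\xi_j-a}.$$
For $n=2m+2$ each of these values is multiplied by $1+O(\gamma)$. Since
$$\frac{x-a}{\xi_j-a}=\frac{\xi_j+a}{x+a}\cdot\frac{t+15}{\tilde x_j+15}\le(1+C\gamma)\Bigl(1+\frac{|t-\tilde x_j|}{14}\Bigr),$$
the positive nodes contribute at most $(1+C\gamma)(\tilde\Lambda_m+\tilde p_m/7)$, by \eqref{three}.

Suppose $x<0$. For $n=2m+1$ and $n=2m+2$ the fundamental polynomial of $-\xi_j$ is, respectively,
$$\tilde l_{j,m}(t)\,\frac{\xi_j-x}{2\xi_j}\,\frac{a-x}{a+\xi_j}\qquad\mbox{and}\qquad
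\tilde l_{j,m+1}(t)\,\frac{\xi_j-x}{2\xi_j}\,\frac{a-x}{a+\xi_j}\,\frac{\xi_m+\xi_j}{\xi_m-x}.$$
All fractions here are $1+O(\gamma)$.

Consequently,
\begin{align*}
L_{2m+1}&\le(1+C\gamma)(\tilde\Lambda_m+\tilde p_m/7)+2p_{2m+1},\\
L_{2m+2}&\le(1+C\gamma)\max\{\tilde L_m,\tilde L_{m+1}\}+2p_{2m+2}.
\end{align*}
It remains to apply \eqref{podd} and \eqref{peven}.
\end{proof}

\begin{theorem}\label{basis}
Suppose $\sum\gamma_k\le\min\{1/64,\,1/C_0\}$. Then the nodes $(x_j^{(1)})$ satisfy $\Lambda_n\le4$ on $K_1$ for all $n$. Thus $(\omega_n)_{n\ge0}$ is an interpolating Faber basis in $C(K_1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{step} and induction on $n$, the value $L_n$ for $K_k$ does not exceed $3+C_0\sum_{j\ge k}\gamma_j\le4$, for all $k$ simultaneously. The partial sums of the Newton series are the interpolating polynomials. They converge for each continuous function, since $\Lambda_n\le 4$ and polynomials are dense. Uniqueness of the expansion follows by evaluation at the successive nodes.
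\end{proof}

\begin{corollary}\label{example}
There is a non-polar compact set $K\subset\mathbb R$ that has an interpolating Faber basis and satisfies \eqref{C} for every $\kappa<\log2$.
\end{corollary}

\begin{proof}
Take $K=K_1$ with $\gamma_k=c\,k^{-1}\log^{-2}(k+1)$ and small $c$. Since $K\setminus K(\gamma)$ is countable, $\mu_K=\mu_{K(\gamma)}$. Let $\rho_s=\gamma_1\cdots\gamma_s$. On $E_s$ we have $|F_s'|\le1/\rho_s$, so the components of $E_{s+1}$ are at mutual distance at least $\rho_s$. Hence $\mu_K(I(x,r))\le2^{-s}$ for $\rho_{s+1}<2r\le\rho_s$. For such $r$ we have $\log(1/r)=(1+o(1))\,s\log s$, that is $s=(1+o(1))\log(1/r)/\log\log(1/r)$.
\end{proof}

\section{A regular Cantor set}

The set $K_1$ has isolated points. A perfect set from $BLC$ can be obtained by adding nodes one at a time, each extremely close to an old one, but this gives no control of the capacity. We shall instead double all nodes at each step, so that $\omega_{2^s+n}$ is close to $\omega_{2^s}\,\omega_n$. The order of the nodes is of van der Corput type, as in the rule of increase of type in \cite{GP2}. The asymmetry is now created by the distances between twin nodes. Such distances were used in \cite{DJJ} to equalize a potential.

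Fix a small $\varepsilon>0$. Let $\eta_s=\varepsilon2^{-s}$ and $\beta_s=\eta_0\cdots\eta_{s-1}$. Define weights by $v_0=1$ and $v_j=\beta_s$ for $2^{s-1}\le j<2^s$. We start from $x_0=0$, $x_1=1$.

Suppose that $x_0,\dots,x_{N-1}$ are given, where $N=2^s$, $s\ge1$. Let $r_s$ be the least distance between these points, and put
$$D_s=\max_{i,j<N}\frac{|\omega_N'(x_i)|}{|\omega_N'(x_j)|},\qquad \Omega_n(i)=\prod_{j<n}\max\{|x_i-x_j|,r_s\}.$$
Let $H_s\ge1$ be the least constant such that
\begin{equation}\label{H}
\frac{\Omega_n(i)}{\Omega_n(j)}\le H_s\,\frac{|x_i-x_j|}{r_s}\qquad\mbox{for } 0\le n\le N,\quad i,j<N,\quad i\ne j.
\end{equation}
With $\theta_s=\eta_se^{-s^4}/(ND_sH_s)$ we define
$$x_{N+j}=x_j+d_j,\qquad d_j=\frac{c_s\,v_j}{|\omega_N'(x_j)|},\qquad 0\le j<N,$$
where $c_s>0$ is chosen so that $\max d_j=\theta_sr_s$. Let $K$ be the closure of the sequence $(x_j)$.

In this section $A\approx B$ means $A/B=1+O(\eta_s)$ with an absolute constant. For $i<2N$ let $\bar\imath$ be the residue of $i$ modulo $N$. If $\bar\imath\ne\bar\jmath$, then $|x_i-x_j|=(1+O(\theta_s))|x_{\bar\imath}-x_{\bar\jmath}|$. So, in a product of $O(N)$ such distances, the indices can be replaced by their residues, up to $\approx$.

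\begin{lemma}\label{size}
There is $C=C(\varepsilon)$ with $s^5/C\le\log(1/r_s)\le Cs^5$ for $s\ge2$.
\end{lemma}

\begin{proof}
Let $Q_s=D_s/\beta_s$. Then $\max d_j\le Q_s\min d_j$ and $r_{s+1}=\min d_j$, so
\begin{equation}\label{r}
\theta_s/Q_s\le r_{s+1}/r_s\le\theta_s .
\end{equation}
We have $|\omega_{2N}'(x_i)|\approx d_{\bar\imath}\,|\omega_N'(x_{\bar\imath})|^2=c_sv_{\bar\imath}\,|\omega_N'(x_{\bar\imath})|$. Hence $D_{s+1}\le2D_s/\beta_s$. Since $\log(1/\beta_s)=O(s^2)$, this gives $\log Q_s=O(s^3)$.

For $n\le N$ and $i<2N$ consider
$$A_n(i)=\prod_{j<n}\max\{|x_i-x_j|,r_{s+1}\},\qquad B_n(i)=\prod_{j<n}\max\{|x_i-x_{N+j}|,r_{s+1}\}.$$
Up to $\approx$, both products are obtained from $\Omega_n(\bar\imath)$ by replacing the factor with $j=\bar\imath$, if it is present, by a number between $r_{s+1}$ and $\min\{r_s,Q_sr_{s+1}\}$. Thus, for either product, the ratio of its values at two indices $i\ne j$ is at most $2H_s|x_i-x_j|/r_{s+1}$ if $\bar\imath\ne\bar\jmath$, and at most $2Q_s$ if $\bar\imath=\bar\jmath$. In the same way $A_N(i)/A_N(j)\le2D_sQ_s$.

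The products $\Omega$ of the next step are $A_n$ and $A_NB_n$. Therefore $H_{s+1}\le4Q_s^3H_s$ and $\log H_s=O(s^4)$. Now $s^4\le\log(1/\theta_s)\le Cs^4$, and \eqref{r} completes the proof.
\end{proof}

\begin{lemma}\label{leb}
For all $m,n$ we have $\lambda_n(x_m)\le1+C\varepsilon$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
With both maxima taken over $1\le n\le m<2^s$, let
$$M_s=\max\lambda_n(x_m),\qquad b_s=\max\sum_{j<n}\frac{v_m}{v_j}\,|l_{j,n}(x_m)|.$$
Then $M_1=1$ and $b_1=\varepsilon$. To pass from $s$ to $s+1$, we consider a new point $x=x_{N+m}$, $0\le m<N$. There are three cases.

If $n\le m$, then $\lambda_n(x)\approx\lambda_n(x_m)\le M_s$.

If $m<n\le N$, then $|l_{m,n}(x)|\approx1$. For $j\ne m$, by \eqref{H},
$$|l_{j,n}(x)|\approx\frac{d_m}{|x_m-x_j|}\,\frac{\Omega_n(m)}{\Omega_n(j)}\le H_s\theta_s\le\frac{\eta_s}N .$$
So $\lambda_n(x)\approx1$.

Finally, let the number of nodes be $N+n$ with $1\le n\le m$. Then
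$$|\omega_{N+n}(x)|\approx d_m|\omega_N'(x_m)\,\omega_n(x_m)|=c_sv_m|\omega_n(x_m)|.$$
For $j<n$, both $|\omega_{N+n}'(x_j)|$ and $|\omega_{N+n}'(x_{N+j})|$ are $\approx c_sv_j|\omega_n'(x_j)|$. Hence
\begin{equation}\label{twin}
|l_{j,N+n}(x)|\approx|l_{N+j,N+n}(x)|\approx\frac{v_m}{v_j}\,|l_{j,n}(x_m)|,\qquad j<n.
\end{equation}
For $n\le j<N$ we have $|\omega_{N+n}'(x_j)|\approx|\omega_N'(x_j)|\,\Omega_n(j)$. Thus $|l_{m,N+n}(x)|\approx1$, and $|l_{j,N+n}(x)|\le2D_sH_s\theta_s\le2\eta_s/N$ for the other such $j$. Altogether, $\lambda_{N+n}(x)\le(1+C\eta_s)(1+2b_s)$.

The three cases give
$$M_{s+1}\le(1+C\eta_s)\max\{M_s,1+2b_s\}.$$
The weight of a new point is at most $\eta_s$ times the weight of any old point, and all new points have equal weights. Therefore, by \eqref{twin},
$$b_{s+1}\le(1+C\eta_s)\,b_s+\eta_sM_{s+1}.$$
Since $\sum_{s\ge1}\eta_s=\varepsilon$ is small, induction yields $b_s\le C\varepsilon$ and $M_s\le1+C\varepsilon$.
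\end{proof}

\begin{theorem}\label{cantor}
For each $\delta>0$ there is a non-polar Cantor set $K\subset\mathbb R$, regular with respect to the Dirichlet problem, with nested nodes such that $\Lambda_n\le1+\delta$ for all $n$.
\end{theorem}

\begin{proof}
The bound for $\Lambda_n$ follows from Lemma \ref{leb} by continuity. For $j<2^s$ let $K_{j,s}$ be the closure of $\{x_i:i\equiv j\pmod{2^s}\}$. Since $\sum_{k\ge s}\theta_kr_k\le r_s/4$, we have $K_{j,s}\subset[x_j,x_j+r_s/4]$. Hence $K$ is a Cantor set. Let $\nu$ be the measure on $K$ with $\nu(K_{j,s})=2^{-s}$. By Lemma \ref{size}, for $x\in K_{j,s}$,
$$\int_{K_{j,s}}\log\frac1{|x-t|}\,d\nu(t)\le\sum_{k\ge s}2^{-k}\log\frac2{r_{k+1}}\le C2^{-s}s^5 .$$
So each Borel set $S\subset K_{j,s}$ with $\nu(S)\ge2^{-s-1}$ satisfies $\log(1/Cap(S))\le Cs^5$. In particular, $K$ is non-polar.

Let $x\in K_{j,s}$. One of the two sets of level $s+1$ in $K_{j,s}$ does not contain $x$. Its diameter is at most $r_{s+1}/4$, and its distance from $x$ lies between $3r_{s+1}/4$ and $r_s$. So it meets at most two of the sets $S_n=\{t\in K:2^{-n}<|t-x|\le2^{1-n}\}$, and these have $n\ge s^5/C$. For one of them $\log(2/Cap(S_n))\le Cs^5$. Thus $\sum n/\log(2/Cap(S_n))=\infty$, and $x$ is regular by Wiener's criterion (\cite{Ran}, Theorem 5.4.1).
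\end{proof}

\section{Some ratios of nodal polynomials}

From now on $K\subset\mathbb R$ is any non-polar compact set, $\mu=\mu_K$, and
$$g(z)=\int\log|z-t|\,d\mu(t)-\log Cap(K)$$
is the Green function. Let $\Phi_n(z)$ be the supremum of $|P(z)|$ over complex polynomials with $\deg P\le n$ and $\|P\|\le1$. Then
\begin{equation}\label{Phi}
1\le\Phi_n\le e^{ng},\qquad\Phi_{m+n}\ge\Phi_m\Phi_n ,
\end{equation}
and $\Phi_n\to\infty$ locally uniformly on $\mathbb C\setminus K$.

We fix an array $(X_n)$, a number $M$, an infinite set $\mathcal N\subset\mathbb N$ and points $y_n\in K$ such that
\begin{equation}\label{peak}
1+\Lambda_n\le M,\qquad\|\omega_n\|\le M|\omega_n(y_n)|\qquad\mbox{for }n\in\mathcal N.
\end{equation}
If the array is nested and $1+\Lambda_n\le M$ for all $n$, then \eqref{peak} holds with $\mathcal N=\mathbb N$ and $y_n=x_n$, because $\omega_n/\omega_n(x_n)=l_{n,n+1}$. We call this choice {\it the nested case}.

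Let $t_n$ be the norm of the Chebyshev polynomial of degree $n$ for $K$. Subtracting from this polynomial its interpolant, we get
\begin{equation}\label{cheb}
\|\omega_n\|\le(1+\Lambda_n)\,t_n .
\end{equation}
Hence $\|\omega_n\|^{1/n}\to Cap(K)$ along $\mathcal N$. By \cite{BSS}, for monic polynomials with this property on a non-polar compact subset of $\mathbb R$, the normalized zero counting measures converge to $\mu$ in the weak-star topology. Thus
\begin{equation}\label{zeros}
\frac1n\sum_{\xi\in X_n}\delta_\xi\to\mu,\qquad n\in\mathcal N.
\end{equation}
We also use the weak type estimate for the maximal Cauchy integral (see e.g. \cite{Gar}, Chapters I and III). For real $\xi_j$, complex $c_j$ and $\alpha>0$,
\begin{equation}\label{weak}
\Bigl|\Bigl\{x\in\mathbb R:\ \sup_{t\in\mathbb R}\Bigl|\sum_j\frac{c_j}{x+it-\xi_j}\Bigr|>\alpha\Bigr\}\Bigr|\le\frac C\alpha\sum_j|c_j|
\end{equation}
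with an absolute constant $C$.

For $n\in\mathcal N$ let $\varphi_n=\omega_n/\omega_n(y_n)$, so $\|\varphi_n\|\le M$. For each polynomial $P$, expansion of $P(z)/((z-y_n)\varphi_n(z))$ into partial fractions gives
\begin{equation}\label{id}
\frac{P(z)}{\varphi_n(z)}=P(y_n)-\sum_{\xi\in X_n}l_{\xi,n}(y_n)P(\xi)\,\frac{z-y_n}{z-\xi}+(z-y_n)S(z).
\end{equation}
Here $S$ is a polynomial, and $S=0$ if $\deg P\le n$. It follows that
\begin{equation}\label{two}
\frac{|\varphi_n(z)|}M\le\Phi_n(z)\le M\,\frac{|z-y_n|}{\dist(z,K)}\,|\varphi_n(z)|,\qquad z\notin K.
\end{equation}
The part of $\lambda_n(y_n)$ that comes from distances of order $r$ is measured by
$$e_n(r)=\sum_{\xi\in X_n}|l_{\xi,n}(y_n)|\,\min\Bigl\{\frac{|\xi-y_n|}r,\frac r{|\xi-y_n|}\Bigr\}.$$
Clearly,
\begin{equation}\label{e}
0<e_n\le M,\qquad\frac{e_n(t)}{e_n(r)}\le\max\Bigl\{\frac tr,\frac rt\Bigr\},\qquad\int_0^\infty e_n(r)\,\frac{dr}r\le2M .
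\end{equation}

Our goal is to show that a return of the points $y_n$ to $I(x,r)$ multiplies $\Phi_n(x+ir)$ by a factor of order $1/e_n(r)$. For $m<n$ in $\mathcal N$ let $R=\varphi_m/\varphi_n$. Differentiating \eqref{id} with $P=\varphi_m$, we get
\begin{equation}\label{der}
\Bigl|\frac d{dt}R(y_n+it)\Bigr|\le M\,\frac{e_n(t)}t,\qquad t>0.
\end{equation}

\begin{lemma}\label{gap}
There is $A=A(M)\ge6M$ with the following property. If $m<n$ belong to $\mathcal N$ and $y_m,y_n\in I(x,r)$, then
\begin{itemize}
\item[(a)] $|R(x+ir)-R(y_n+ir)|\le A\,e_n(r)$;
\item[(b)] either $|R(y_n+ir)|\le A\,e_n(r)$ or $|R(y_n+ir)|\ge1/A$.
\end{itemize}
\end{lemma}

\begin{proof}
After an affine change of variable, $y_n=0$ and $r=1$. By \eqref{id},
\begin{align*}
R(z)-R(i)&=(z-i)\sum_{\xi\in X_n}\frac{l_{\xi,n}(0)\,\varphi_m(\xi)\,\xi}{i-\xi}\cdot\frac1{z-\xi},\\
\frac1{R(z)}-(z-y_m)S(z)&=\varphi_n(y_m)-(z-y_m)\sum_{\xi\in X_m}\frac{l_{\xi,m}(y_m)\,\varphi_n(\xi)}{z-\xi},
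\end{align*}
where $S$ is a polynomial. In the first sum, the terms with $|\xi|>10$ contribute at most $CMe_n(1)$ for $|z|\le5$. The moduli of the remaining coefficients of $1/(z-\xi)$ add up to at most $CMe_n(1)$. In the second sum they add up to at most $M^2$.

We apply \eqref{weak} to these two groups of terms and choose $b_-\in[-4,-3]$ and $b_+\in[3,4]$ outside the exceptional sets and outside $X_m\cup X_n$. Let $\Gamma$ be the boundary of the rectangle $[b_-,b_+]\times[-1,1]$. On its horizontal sides $|z-\xi|\ge1$. Thus, with an absolute constant $C_1\ge3$,
$$|R(z)-R(i)|\le C_1Me_n(1),\qquad|1/R(z)-(z-y_m)S(z)|\le C_1M^2,\qquad z\in\Gamma.$$
Take $A=2C_1M^2$. Since $x+i\in\Gamma$, we have (a).

Suppose (b) is false. Then $|R-R(i)|<|R(i)|/2$ on $\Gamma$. So $1/R$ has winding number zero along $\Gamma$, and $|1/R|>2A/3>C_1M^2$ there. By Rouch\'e's theorem, the polynomial $(z-y_m)S(z)$ has no zeros inside $\Gamma$. This is impossible, as $|y_m|\le2$.
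\end{proof}

\begin{lemma}\label{return}
Let $B=3AM^2$. For each $r_0>0$ there is $k\in\mathbb N$ with the following property. Suppose $m,n\in\mathcal N$, $n\ge m+k$, $0<r<r_0$, $y_m,y_n\in I(x,r)$ and
\begin{equation}\label{good}
\int_r^{r_0}e_n(t)\,\frac{dt}t<\frac1{2AM}.
\end{equation}
Then $\Phi_m(x+ir)\le B\,e_n(r)\,\Phi_n(x+ir)$. In the nested case this holds with $k=1$ and without the assumption \eqref{good}.
\end{lemma}

\begin{proof}
Choose $k$ such that $\Phi_k>2AM^2$ on $K+ir_0$. By \eqref{two} and \eqref{Phi}, at the point $y_n+ir_0$ we have $|R|\le M^2\Phi_m/\Phi_n<1/(2A)$. By \eqref{der} and \eqref{good}, $|R(y_n+ir)|<1/A$. Now Lemma \ref{gap}(b) gives
\begin{equation}\label{small}
|R(y_n+ir)|\le A\,e_n(r).
\end{equation}

In the nested case, $1/R$ is a constant multiple of $\prod_{m\le j<n}(z-x_j)$. When $z$ moves from $y_n+ir$ to $y_n+4ir$, all factors increase in modulus, and the factor with $j=m$ is at least doubled. By \eqref{der} and \eqref{e},
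$$|R(y_n+ir)|\le2\,|R(y_n+ir)-R(y_n+4ir)|\le6Me_n(r),$$
so \eqref{small} holds again.

In both cases $|R(x+ir)|\le2Ae_n(r)$, by Lemma \ref{gap}(a). It remains to use \eqref{two} at $z=x+ir$, where $|z-y_m|\le\sqrt2\,\dist(z,K)$.
\end{proof}

\begin{lemma}\label{polar}
Each $x\in K\setminus\supp\mu$ is the center of an open disc $D$ such that the set $\{n\in\mathcal N:y_n\in D\}$ has density zero.
\end{lemma}

\begin{proof}
Near $x$ the function $g$ is positive, so the part of $K$ near $x$ is polar and has zero length. Hence we can choose $D$ with $\overline D\cap\supp\mu=\emptyset$ and $\partial D\cap K=\emptyset$. Let $m<n$ belong to $\mathcal N$ and $y_m\in D$. By \eqref{two}, \eqref{Phi} and \eqref{id}, on $\partial D$ we have
$$|\varphi_n/\varphi_m|\ge\Phi_{n-m}/C,\qquad|\varphi_n/\varphi_m-(z-y_m)S|\le C,$$
where $S$ is a polynomial and $C$ does not depend on $m,n$. So, if $n-m$ exceeds some constant, then $\varphi_n/\varphi_m$ has positive winding number along $\partial D$. This means that $\#(X_n\cap D)>\#(X_m\cap D)$. Since $\#(X_n\cap D)=o(n)$ by \eqref{zeros}, the result follows.
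\end{proof}

\begin{theorem}\label{integral}
Suppose that $\mathcal N$ has positive upper density. Then there are $k\in\mathbb N$, $r_0>0$ and a finite positive measure $\sigma\ne0$, supported on $\supp\mu\cap\overline{\{y_n:n\in\mathcal N\}}$, such that
$$\int_0^{r_0}\exp\Bigl(-\frac{k\,g(x+ir)}{\sigma(I(x,r))}\Bigr)\frac{dr}r<\infty\qquad\mbox{for $\sigma$-a.e. }x.$$
In the nested case this holds with $k=1$ and $\sigma=\mu$.
\end{theorem}

\begin{proof}
By \eqref{e}, the closure $\mathcal E$ of $\{e_n\}$ in the topology of locally uniform convergence on $(0,\infty)$ is compact, and $\int_0^\infty e(r)\,dr/r\le2M$ for $e\in\mathcal E$. Along some sequence $N\to\infty$, the measures
$$\frac1N\sum_{n\in\mathcal N,\ n\le N}\delta_{(y_n,e_n)}$$
converge to a measure $\Pi\ne0$ on $K\times\mathcal E$. For small $r_0$ the set
$$Z=\Bigl\{(y,e):\int_0^{r_0}e(t)\,\frac{dt}t<\frac1{2AM}\Bigr\}$$
has positive measure. Let $\sigma$ be the projection of $\Pi|_Z$ to $K$, and take $k$ from Lemma \ref{return}. By Lemma \ref{polar}, $\sigma$ has the required support. In the nested case we take $Z=K\times\mathcal E$ and $r_0=k=1$, and we omit \eqref{good} below. Then $\sigma=\mu$, by \eqref{zeros}.

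Fix $x\in\supp\sigma$ and $r<r_0$. Consider the indices $n\in\mathcal N$, $n\le N$, that satisfy $y_n\in I(x,r)$ and \eqref{good}, and split them into residue classes modulo $k$. For consecutive members $m<n$ of one class, Lemma \ref{return} gives
$$\log^+\frac1{Be_n(r)}\le\log\Phi_n(x+ir)-\log\Phi_m(x+ir).$$
The first member of each class does not depend on $N$. So, by \eqref{Phi}, the sum of $\log^+(1/(Be_n(r)))$ over all these indices is at most $kNg(x+ir)+O(1)$. The two conditions on $(y_n,e_n)$ define an open subset of $K\times\mathcal E$ that contains $Z_{x,r}=\{(y,e)\in Z:y\in I(x,r)\}$. By lower semicontinuity,
$$\int_{Z_{x,r}}\log^+\frac1{Be(r)}\,d\Pi\le k\,g(x+ir).$$
Since $\Pi(Z_{x,r})=\sigma(I(x,r))$, Jensen's inequality yields
\begin{equation}\label{jensen}
\exp\Bigl(-\frac{k\,g(x+ir)}{\sigma(I(x,r))}\Bigr)\le\frac B{\sigma(I(x,r))}\int_{Z_{x,r}}e(r)\,d\Pi .
\end{equation}

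Each half of $I(y,r)$ is contained in $I(x,r)$ for all $x$ from this half. Therefore $\int_{I(y,r)}d\sigma(x)/\sigma(I(x,r))\le2$. By Fubini's theorem, the integral of the right side of \eqref{jensen} with respect to $d\sigma(x)\,dr/r$ does not exceed $4BM$.
\end{proof}

\section{Faber's theorem}

Let $x\in\supp\mu$ and $g(x)=0$. We write $\mu(r)=\mu(I(x,r))$ and
$$J(r)=\frac1{2\pi}\int_0^{2\pi}g(x+re^{i\theta})\,d\theta=\int_0^r\mu(t)\,\frac{dt}t,\qquad\Delta(r)=\frac{J(r)}{\mu(r)}.$$
Thus $d\log J/d\log r=1/\Delta$ almost everywhere.

Suppose that \eqref{C} holds for all $x$ from an open set $G\subset\mathbb R$. Since $\int_0h_\kappa(t)\,dt/t<\infty$, the truncated potentials of $\mu$ converge uniformly on $G$. So $g|_G$ is continuous and vanishes on $G\cap\supp\mu$. As $h_\kappa=h_{\kappa'}h_{\kappa-\kappa'}$ and $h_{\kappa'}$ increases, at the points of this set we have
\begin{equation}\label{J}
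J(r)=O(h_{\kappa'}(r))\qquad\mbox{for each }\kappa'\in(0,\kappa).
\end{equation}

\begin{lemma}\label{slow}
Let $x\in\supp\mu$, $g(x)=0$ and $\int_0\exp(-c\,g(x+ir)/\mu(r))\,dr/r<\infty$ for some $c>0$. Then $\Delta(r)\to\infty$ as $r\to0$, and there is $\kappa<\infty$ such that $J(r)\ge h_\kappa(r)$ for all small $r$.
\end{lemma}

\begin{proof}
By Harnack's inequality in the upper half-plane, $g(x+ir)\le CJ(r)$. Hence $\int_0e^{-b\Delta(t)}\,dt/t<\infty$ for some $b>0$. If $r\le t\le2r$, then $J(t)\le J(r)+\mu(t)$, so $\Delta(t)\le\Delta(r)+1$. The convergence of the integral now implies $\Delta(r)\to\infty$.

Fix $r_1<1$ with $\Delta\ge1$ on $(0,r_1)$, and let $u=\log(1/r)$. By Chebyshev's inequality, the set of $t<r_1$ with $\Delta(t)<(\log u)/(2b)$ has measure $O(\sqrt u)$ with respect to $dt/t$. Therefore
$$\log\frac{J(r_1)}{J(r)}=\int_r^{r_1}\frac{dt}{t\,\Delta(t)}\le O(\sqrt u)+\frac{2bu}{\log u},$$
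and any $\kappa>2b$ can be taken.
\end{proof}

\begin{theorem}\label{faber}
Let $K\subset\mathbb R$ be a non-polar compact set and $(X_n)$ be any array of nodes in $K$.
\begin{itemize}
\item[(a)] If \eqref{C} holds for every $\kappa$, then for each $M$ the set $\{n:\Lambda_n\le M\}$ has density zero.
\item[(b)] Let $G$ be an open interval with $\mu(G)>0$. If \eqref{C} holds for every $\kappa$ and for $x\in G$, then $\sup\Lambda_n=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Otherwise \eqref{peak} holds on a set $\mathcal N$ of positive upper density, with $y_n$ a maximum point of $|\omega_n|$ on $K$. Take $\sigma$ from Theorem \ref{integral}. By the differentiation theorem for measures, $\mu(I(x,r))/\sigma(I(x,r))$ has a finite limit as $r\to0$ for $\sigma$-a.e. $x$. So Lemma \ref{slow} applies at some $x\in\supp\mu$. This contradicts \eqref{J}, where $\kappa'$ is now arbitrary.

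(b) Suppose $1+\Lambda_n\le M$ for all $n$. Take an open interval $G_0$ with $\overline{G_0}\subset G$ and $\mu(G_0)>0$. By uniqueness of the equilibrium measure, $Cap(K\setminus G_0)<Cap(K)$. Hence there is a monic polynomial $P$ of some degree $d$ with $|P|\le Cap(K)^d/(2M)$ on $K\setminus G_0$.

The sequence $\log(t_{n+d}/t_n)$ is bounded above by $\log t_d$, and its Ces\`aro limit is $d\log Cap(K)$. Therefore the set
$$\mathcal N=\{n:\ t_{n+d}>t_n\,Cap(K)^d/2\}$$
has positive upper density. For $n\in\mathcal N$, by \eqref{cheb}, $|\omega_nP|<t_{n+d}$ on $K\setminus G_0$. So there is $y_n\in K\cap G_0$ with $|\omega_n(y_n)P(y_n)|\ge t_{n+d}$, and
$$|\omega_n(y_n)|\ge\frac{Cap(K)^d}{2M\|P\|}\,\|\omega_n\|.$$
This is \eqref{peak} with a larger constant. The measure $\sigma$ is now supported on $G\cap\supp\mu$, and we conclude as in (a).
\end{proof}

\begin{corollary}
If a non-polar set $K\subset\mathbb R$ has an interpolating Faber basis, then $\mu_K$ is concentrated on a set of Hausdorff dimension zero.
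\end{corollary}

\begin{proof}
By Theorem \ref{integral}, Lemma \ref{slow} applies at $\mu$-a.e. point. At such a point no estimate $\mu(r)=O(r^\alpha)$ with $\alpha>0$ is possible, since it would give $J(r)=O(r^\alpha)$. So the lower local dimension of $\mu$ is zero almost everywhere, which is equivalent to the assertion.
\end{proof}

The following examples show the range of Theorem \ref{faber}.

\begin{example}
If $g$ is H\"older continuous, then $\mu(r)\le J(er)=O(r^\alpha)$ uniformly on $\supp\mu$, and part (a) applies. This is the case for all uniformly perfect sets (see e.g. \cite{Lit}), in particular for the Cantor ternary set. By the recent preprint \cite{BP}, it is the case for all sets with Markov's inequality. By part (b) and the monotonicity of the Green function, one uniformly perfect portion of $K$ is enough for $K\notin BLC$.
\end{example}

\begin{example}
The exceptional set of indices in (a) can be infinite. Let all $\gamma_k$ be equal to a small number $\gamma$. As in Corollary \ref{example}, $K(\gamma)$ satisfies \eqref{C} for every $\kappa$. Take $X_{2^s}=F_s^{-1}(1)$. For $m=2^s$, the fundamental polynomial of $\xi\in X_{2m}$ is $l_{f(\xi),m}(f(x))\,(x+\xi)/(2\xi)$, and
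$$\frac{|x+\xi|+|x-\xi|}{2|\xi|}\le1+C\gamma\,|f(x)-f(\xi)|,\qquad x\in K(\gamma).$$
With $p_n$ defined as in Section 2, this gives $\Lambda_{2m}\le\Lambda_m+C\gamma p_m$. Also $p_{2m}\le C\gamma p_m$, since $\omega_{2m}=(2\gamma)^m\omega_m\circ f$. Hence the sequence $(\Lambda_{2^s})$ is bounded.
\end{example}

\section{The critical exponent}

The constant $\log2$ comes from the fact that a choice between two alternatives has entropy at most $\log2$, as in Shannon's bound for binary codes. We need a truncated form of this fact. Let $\Psi(y)=y-\log_2y$ for $1/2\le y\le4$, and extend $\Psi$ to $(0,\infty)$ as a continuous function that is constant on $(0,1/2]$ and on $[4,\infty)$.

\begin{lemma}\label{entropy}
{\rm(a)} If $y\ge1$ and $q_1,\dots,q_n>0$ have sum $1$, then $\Psi(y)\le\sum q_j\Psi(y/q_j)$.

{\rm(b)} If $y\ge1/2$ and $\eta>0$, then $\Psi(e^\eta y)\le\Psi(y)+\eta\,(e^\eta\min\{y,4\}-1/\log2)$.
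\end{lemma}

\begin{proof}
Part (a) means that $\psi(t)=t\Psi(1/t)$ is subadditive on $(0,1]$, so it suffices to consider two summands $s,t$ with $s+t\le1$. We have $\psi(t)=2t$ for $t\le1/4$ and $\psi(t)=1+t\log_2t$ for $1/4\le t\le1$. Since $\psi'\le2$, the claim holds if one summand is at most $1/4$. Otherwise
$$\psi(s)+\psi(t)-\psi(s+t)=1-s\log_2\frac{s+t}s-t\log_2\frac{s+t}t\ge1-(s+t)\ge0.$$
Part (b) follows by integration of $y\Psi'(y)\le\min\{y,4\}-1/\log2$, $y>1/2$.
\end{proof}

\begin{lemma}\label{round}
Let $x\in\supp\mu$, $g(x)=0$ and $\Delta(r)\to\infty$ as $r\to0$. Let $\beta>1$. Then, for all small $r$, we have $g(z)<\beta J(r)$ for $|z-x|\le r$, and each of the intervals $(x-r,x)$ and $(x,x+r)$ contains a point where $g>J(r)/\beta$.
\end{lemma}

\begin{proof}
We have
$$g(x+\zeta)=\int\log\Bigl|1-\frac\zeta{t-x}\Bigr|\,d\mu(t),\qquad J(r)=\int\log^+\frac r{|t-x|}\,d\mu(t).$$
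For $v>0$,
\begin{align*}
\log(1+v)&\le\log^+v+\min\{1,v\},\\
\frac1v\int_0^v\log|1-s|\,ds&\ge\log^+v-C\min\{1,v\}.
\end{align*}
Take $v=r/|t-x|$. Then $g\le J(r)+V(r)$ on the disc, and the mean of $g$ over each of the two intervals is at least $J(r)-CV(r)$, where
$$V(r)=\int\min\Bigl\{1,\frac r{|t-x|}\Bigr\}\,d\mu(t)=r\int_r^\infty\mu(s)\,\frac{ds}{s^2}.$$
Given $0<\eta\le1/2$, choose $r_1$ with $\Delta\ge1/\eta$ on $(0,r_1]$. For $r\le s\le r_1$ we have $J(s)\le J(r)\sqrt{s/r}$ and $\mu(s)\le\eta J(s)$. Hence $V(r)\le2\eta J(r)+r/r_1$ and $r=o(J(r))$. Thus $V(r)=o(J(r))$.
\end{proof}

\begin{theorem}\label{sharp}
If a non-polar set $K\subset\mathbb R$ has an interpolating Faber basis and satisfies \eqref{C}, then $\kappa\le\log2$. The constant $\log2$ cannot be decreased.
\end{theorem}

\begin{proof}
The second statement is Corollary \ref{example}. To prove the first, fix $\beta>1$, $\kappa'\in(0,\kappa)$ and $\eta\in(0,\log2)$. The function $g$ is continuous on $\mathbb R$ and vanishes on $\supp\mu$. For $x\in\supp\mu$ and $\tau\ge0$, let $U(\tau,x)$ be the component of $\{t\in\mathbb R:g(t)<e^{-\tau}\}$ that contains $x$. These components form a finite partition of $\supp\mu$, which becomes finer as $\tau$ increases. Put
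$$\delta(\tau,x)=e^{-\tau}/\mu(U(\tau,x)).$$

By Theorem \ref{integral}, for $\mu$-a.e. $x$ we have $\int_0\exp(-g(x+ir)/\mu(r))\,dr/r<\infty$, so Lemmas \ref{slow} and \ref{round} apply at $x$. We use two substitutions, for both of which $|d\tau|=dr/(r\Delta(r))$.

If $e^{-\tau}=J(r)/\beta$ and $r$ is small, then $U(\tau,x)\subset I(x,r)$. Hence $\beta^2\delta(\tau,x)\ge g(x+ir)/\mu(r)$, and
\begin{equation}\label{low}
\int_0^\infty e^{-\beta^2\delta(\tau,x)}\,d\tau<\infty .
\end{equation}

If $e^{-\tau}=\beta J(r)$ and $r$ is small, then $U(\tau,x)\supset I(x,r)$, so $\delta(\tau,x)\le\beta\Delta(r)$. Thus $\int_0^T\delta(\tau,x)\,d\tau\le\beta\log(1/r)+O(1)$, where $e^{-T}=\beta J(r)$. By \eqref{J}, $\log(1/r)\le(1/\kappa'+o(1))\,T\log T$. Therefore
\begin{equation}\label{up}
\limsup_{T\to\infty}\frac1{T\log T}\int_0^T\delta(\tau,x)\,d\tau\le\frac\beta{\kappa'}.
\end{equation}

Given a large $T$, let $y(\tau,x)=\beta^3\delta(\tau,x)/\log T$. By \eqref{low}, for $\mu$-a.e. $x$ the set $\{\tau:y(\tau,x)<1\}$ has length $O(T^{1/\beta})$. By dominated convergence,
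\begin{equation}\label{bad}
\frac1T\int_0^T\mu\{x:y(\tau,x)<1\}\,d\tau\to0 .
\end{equation}
By \eqref{up} and Fatou's lemma for bounded functions,
\begin{equation}\label{mean}
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int\min\{y(\tau+\eta,x),4\}\,d\mu(x)\,d\tau\le\frac{\beta^4}{\kappa'}.
\end{equation}

Let $U$ be a member of the partition at time $\tau$ on which $y=y(\tau,\cdot)\ge1$. At time $\tau+\eta$ it is divided into parts $U_j$ with $q_j=\mu(U_j)/\mu(U)$. On $U_j$ the function $y(\tau+\eta,\cdot)$ equals $y_j=e^{-\eta}y/q_j\ge1/2$. By Lemma \ref{entropy},
$$\Psi(y)\le\sum_jq_j\Psi(e^\eta y_j)\le\sum_jq_j\Bigl(\Psi(y_j)+\eta e^\eta\min\{y_j,4\}-\frac\eta{\log2}\Bigr).$$
We multiply by $\mu(U)$ and sum. On the members with $y<1$ we use only the boundedness of $\Psi$. For $\Theta(\tau)=\int\Psi(y(\tau,x))\,d\mu(x)$ this gives
\begin{multline*}
\frac\eta{\log2}\le\Theta(\tau+\eta)-\Theta(\tau)+\eta e^\eta\int\min\{y(\tau+\eta,x),4\}\,d\mu(x)\\
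+C\mu\{x:y(\tau,x)<1\}.
\end{multline*}
Now take the mean over $\tau\in[0,T]$. Since $\Theta$ is bounded uniformly in $T$, its contribution is $O(1/T)$. By \eqref{bad} and \eqref{mean}, $1/\log2\le e^\eta\beta^4/\kappa'$. Letting $\eta\to0$, $\beta\to1$ and $\kappa'\to\kappa$ completes the proof.
\end{proof}

\section{Towards the class $BLC$}

By Corollary \ref{example} and Theorem \ref{faber}, a non-polar set from $BLC$ can satisfy \eqref{C} for some values of $\kappa$, but never for all of them. For general arrays, our bound on $\kappa$ depends on the array through the number $k$ and the measure $\sigma$ in Theorem \ref{integral}. We expect that this dependence is due only to the method.

\begin{conjecture}
If a non-polar set $K\in BLC$ satisfies \eqref{C}, then $\kappa\le\log2$.
\end{conjecture}

By Theorem \ref{sharp}, this would follow if each set from $BLC$ had an interpolating Faber basis; see \cite{BDP} for the relation between the two properties. We have not decided whether the value $\kappa=\log2$ itself is attained. Also, the set of Corollary \ref{example} has isolated points, whereas the regular set of Theorem \ref{cantor} is much thinner, so the threshold within the class of regular sets may be different. Finally, the identity \eqref{id} is specific to interpolation. It does not show whether the space of continuous functions on the Cantor ternary set has a Schauder basis of polynomials $P_n$, $\deg P_n=n$, that is not interpolating.

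\begin{thebibliography}{99}

\bibitem{AG0} G. Alpan and A. Goncharov, \emph{Two measures on Cantor sets}, J. Approx. Theory \textbf{186} (2014), 28--32.

\bibitem{AG} G. Alpan and A. Goncharov, \emph{Orthogonal polynomials for the weakly equilibrium Cantor sets}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3781--3795.

\bibitem{BP} L. Bia{\l}as-Cie\.z and R. Pierzcha{\l}a, \emph{H\"older continuity of Green functions for Markov sets}, arXiv:2611.33131.

\bibitem{BDP} V. Bilet, O. Dovgoshey and J. Prestin, \emph{Boundedness of Lebesgue constants and interpolating Faber bases}, arXiv:1610.05026.

\bibitem{BSS} H.-P. Blatt, E. B. Saff and M. Simkani, \emph{Jentzsch--Szeg\H{o} type theorems for the zeros of best approximants}, J. London Math. Soc. (2) \textbf{38} (1988), 307--316.

\bibitem{DJJ} G. David, C. Jeznach and A. Julia, \emph{Cantor sets with absolutely continuous harmonic measure}, arXiv:2303.02055.

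\bibitem{EV} P. Erd\H{o}s and P. V\'ertesi, \emph{On the almost everywhere divergence of Lagrange interpolatory polynomials for arbitrary system of nodes}, Acta Math. Acad. Sci. Hungar. \textbf{36} (1980), 71--89.

\bibitem{Faber} G. Faber, \emph{\"Uber die interpolatorische Darstellung stetiger Funktionen}, Jahresber. Deutsch. Math.-Verein. \textbf{23} (1914), 192--210.

\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{Gon} A. Goncharov, \emph{Weakly equilibrium Cantor-type sets}, Potential Anal. \textbf{40} (2014), 143--161.

\bibitem{GP} A. Goncharov and Y. Paksoy, \emph{Lebesgue constants for Cantor sets}, arXiv:2111.02631.

\bibitem{GP2} A. Goncharov and Y. Paksoy, \emph{Paw{\l}ucki--Ple\'sniak extension operator for non-Markov sets}, arXiv:2212.04109.

\bibitem{Lit} J. Lithner, \emph{Comparing two versions of Markov's inequality on compact sets}, J. Approx. Theory \textbf{77} (1994), 202--211.

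\bibitem{Mer} S. N. Mergelyan, \emph{Certain questions of the constructive theory of functions}, Trudy Mat. Inst. Steklov. \textbf{37} (1951) (Russian).

\bibitem{Ob} J. Obermaier, \emph{A continuous function space with a Faber basis}, J. Approx. Theory \textbf{125} (2003), 303--312.

\bibitem{OS} J. Obermaier and R. Szwarc, \emph{Polynomial bases for continuous function spaces}, in: Trends and applications in constructive approximation, Birkh\"auser, Basel, 2005, 195--205.

\bibitem{Ran} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
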